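# Teleparallel Gravitation on Spacetimes That Are Not Parallelizable

Claude

*Autonomous unpublished manuscript*

*Abstract. It is shown that the teleparallel equivalent of general relativity has no topological obstruction. Every Lorentzian four-manifold carries a tetrad, smooth off a two-dimensional complex and with torsion in weak $L^2$, whose connection has zero curvature as a distribution on the whole manifold. Its teleparallel Lagrangian is locally integrable, and its action principle and field equations are exactly equivalent to Einstein's, with no source on the singular set. Neither the integrability exponent nor the dimension of the singular set can be improved. The result follows from a general theorem on pulling forms down from a bundle by a singular section. For a semisimple structure group, the real characteristic classes are the only obstructions to doing so without residues.*

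**0. Introduction.** The teleparallel equivalent of general relativity regards an orthonormal coframe $\theta^a$ as a gauge potential for translations, with field strength $\Theta^a=d\theta^a$ [**1, 2**]. Its Lagrangian differs from the Einstein–Hilbert Lagrangian by an exact form, and its field equations have the Maxwell-like form

$$dH_a-E_a=t_a. \tag{0.1}$$

All of this presupposes a global frame field. Delphenich [**3**] proposed two ways of doing without one. The first was to lift the formalism to the bundle of frames, which is always parallelizable. The second was to attribute gravitation to a partial frame field, defined off a singularity complex. He left open what becomes of the theory at the singular points. The situation since then has been as follows.

*a*) The smooth theory is obstructed. A noncompact, oriented, time-oriented spacetime has a global tetrad if and only if its Stiefel–Whitney class $w_2$ vanishes [**4**]. Flat connections with holonomy add nothing in the simply connected case [**5**]. For instance, $\mathbb{CP}^2$ minus a point has Lorentzian metrics but no smooth flat linear connection.

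*b*) The lifted equations of [**3**, eq. (5.30)] are built from the torsion of an auxiliary connection, and do not by themselves reproduce Einstein's theory. If that connection is the Levi-Civita one, every metric solves them in vacuum. There is a correct identity of the type (0.1) on the frame bundle, due to Sparling (see [**6, 7**]), but one needs a section to turn it into an equation on spacetime.

*c*) Singular sections ordinarily produce sources. In the singular teleparallelism of [**8**], the connection acquires curvature at the singular points. The general theory of such residues is due to Harvey and Lawson [**9**].

*d*) Passing to $L^2$ connections does not erase the topology. For a compact group, a distributionally flat $L^2$ connection is locally pure gauge and has a holonomy representation [**10**].

We shall remove the obstruction on spacetime itself, keeping the usual Lagrangian. Theorem 3 gives, on *every* Lorentzian four-manifold, a singular tetrad for which flatness, the equivalence of the actions, and the equivalence of (0.1) with Einstein's equations all hold across the singular set. Theorem 4 shows that its singularities are as mild as the topology permits.

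The central point is that a given field theory uses only a finite-dimensional space of forms along the fibres of the frame bundle. A singularity can be topologically essential and still have zero residue for all of them.

We begin with an example, then prove a general existence theorem (Theorem 1) and determine its exact scope for principal bundles (Theorem 2). Gravitation and optimality are treated last.

**1. Singularities and their sources.** Throughout, $M$ is a connected smooth manifold without boundary, of dimension $n\ge2$. Norms refer to auxiliary Riemannian metrics.

*a. Singular sections.* Let $Y\to M$ be a smooth fibre bundle. Let $\Sigma\subset M$ be a locally finite union of smoothly embedded closed simplices of dimension at most $n-2$, and put $\rho=\min(1,\operatorname{dist}(\cdot,\Sigma))$. A smooth section $e$ over $M\setminus\Sigma$ will be called a *singular section* if, over each compact subset of $M$,

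$$e \text{ has relatively compact image},\qquad |De|\le C/\rho,\qquad \text{all minors of } De \text{ are integrable}. \tag{1.1}$$

The set $\{\rho<t\}$ has volume $O(t^2)$ locally. Hence $De$ lies locally in weak $L^2$, and so in $L^p$ for every $p<2$.

By (1.1), each smooth form $\beta$ on $Y$ pulls back to a locally integrable form on $M$. We call $e$ *transparent* to $\beta$ if

$$d(e^*\beta)=e^*(d\beta)\quad\text{in the sense of distributions on all of }M. \tag{1.2}$$

This always holds off $\Sigma$. Its content is that there is no residue on $\Sigma$.

*b. A vortex without curvature.* Use polar coordinates $(r,\varphi)$ in the first factor of $\mathbb R^2\times\mathbb R^{n-2}$. Consider a frame whose matrix with respect to a smooth frame is $\Lambda=\gamma(\varphi)$, where $\gamma$ is a loop in a matrix group. Put $\mu=d\Lambda\,\Lambda^{-1}$. The connection that makes this frame parallel is $A=-\mu$, and

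$$dA+A\wedge A=-\Big(\oint_\gamma\mu\Big)\,\delta(x)\delta(y)\,dx\wedge dy. \tag{1.3}$$

For the usual vortex $\gamma(\varphi)=\exp(\varphi J)$, the period is $2\pi J\ne0$.

Now take instead the loop in $SO(3)$ that performs four half-turns about the fixed axes $x,\,y,\,-x,\,-y$, in that order. The four contributions to $\oint\mu$ cancel. The lift to the unit quaternions runs from $1$ to $(-j)(-i)ji=-1$, so the loop is closed and not contractible. This singularity cannot be removed, yet it carries no curvature.

Gravitation involves more forms than $\mu$, and a global singular set has strata of higher codimension. The next section deals with both difficulties.

**2. Existence of transparent sections.**

*a. Admissible forms.* Let $Y$ have connected fibre $F$ and structure group a Lie group $G$. Fix a finite-dimensional graded space $V=\bigoplus V^j$ of forms on $F$ that contains the constants. Assume that it is stable under $d$, under $G$, and under contraction with the vector fields that generate the action of $G$.

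A form on $Y$ is *admissible of order $q$* if, in each local trivialization $U\times F$, it is a sum of terms $\eta\wedge\alpha$, with $\eta$ a form on $U$ and $\alpha\in V^j$, $j\le q$.

This does not depend on the trivialization. Indeed, the pull-back of $\alpha$ by $(x,y)\mapsto(x,h(x)y)$ is a sum of iterated contractions of $h(x)^*\alpha$, multiplied by components of $h^{-1}dh$.

Let $H^k(V)$ denote the cohomology of $(V,d)$.

**Theorem 1.** *Let $q\ge1$ and suppose that $H^1(V)=0$. Suppose also that for $2\le k\le q$ there are closed admissible $k$-forms $\beta^k_i$ on $Y$ whose restrictions to each fibre give a basis of $H^k(V)$. Then $Y$ has a singular section that is transparent to all admissible forms of order $q$.*

*If $H^k(V)=0$ for $1\le k\le q$, then for any closed set $Z\subset M$ this section can be chosen to agree on $Z$ with any smooth section given near $Z$.*

The proof extends the section radially over the simplices of a triangulation, a familiar device in the theory of Sobolev maps [**11**]. Requiring (1.2) for *all* forms is the condition that defines Cartesian maps in [**12**]. The step added here is a correction on each simplex that cancels the finitely many relevant residues.

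*b. Adjusting periods.* The correction comes from the following lemma, whose proof adapts the argument of Chow's accessibility theorem [**13**].

**Lemma.** *Let $k\ge2$ and $Q=[0,1]^{k-1}$. Let $f:Q\to F$ be Lipschitz, and let $\xi$ be any linear functional on $V^k$. There is a Lipschitz homotopy $\Gamma:[0,1]\times Q\to F$ that starts at $f$, is stationary on $\partial Q$, and satisfies $\int\Gamma^*\alpha=\xi(\alpha)$ for all $\alpha\in V^k$.*

*Proof.* Suppose first that $f$ is constant, and let $S\subset(V^k)^*$ be the set of functionals that can be obtained. Placing two homotopies side by side along the first coordinate of $Q$ adds their functionals. Reflecting that coordinate changes the sign. Thus $S$ is an additive subgroup.

Each smooth $\Gamma$ gives a smooth curve in $S$, namely

$$c(t)(\alpha)=\int_{[0,t]\times Q}\Gamma^*\alpha .$$

We claim that the velocities $c'(1/2)$ of these curves span $(V^k)^*$.

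Given $\alpha\ne0$, choose a point $y$ and vectors at $y$ with $\alpha(v_0,\dots,v_{k-1})\neq0$. Since $F$ is connected, there is a smooth $\Gamma$ such that $\Gamma(1/2,\cdot)$ sends the centre of $Q$ to $y$, with partial derivatives $v_1,\dots,v_{k-1}$ there. Working in a chart at $y$, we can also take $\partial_t\Gamma(1/2,\cdot)$ to be $v_0$ times a nonnegative bump function with small support about the centre. Then $c'(1/2)(\alpha)\ne0$, which proves the claim.

Choose curves $c_1,\dots,c_N$ whose velocities form a basis. By the inverse function theorem, the sums $\sum c_i(t_i)$ fill an open set. A subgroup with an interior point is the whole space, so $S=(V^k)^*$.

For general $f$, first deform it, keeping it fixed on $\partial Q$, until it is constant on a smaller cube. Then apply the constant case on that cube to supply the remaining part of $\xi$. ∎

*c. The induction.* We now prove Theorem 1. Choose a smooth triangulation of $M$ [**14**].

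For a simplex $\tau$ of dimension at most one, put $\Sigma_\tau=\emptyset$. For a simplex of dimension $k\ge2$, let $\Sigma_\tau$ consist of its barycentre $b$ and the cone from $b$ over the sets $\Sigma_\sigma$ of its facets. Then $\dim\Sigma_\tau\le k-2$. Put $\Sigma=\bigcup\Sigma_\tau$ and $\rho_\tau=\min(1,\operatorname{dist}(\cdot,\Sigma_\tau))$.

By induction on $k=\dim\tau$, we construct a locally Lipschitz section $e$ on $\tau\setminus\Sigma_\tau$ that extends the sections on the faces and has three properties:

(i) The bounds (1.1) hold on $\tau$, with $\rho_\tau$ in place of $\rho$.

(ii) $\int_\tau e^*d\beta=\int_{\partial\tau}e^*\beta$ for every admissible $(k-1)$-form $\beta$ of order $q$ over $\tau$.

(iii) $\int_\tau e^*\beta_i^k=0$ for all $i$, if $2\le k\le q$.

On vertices and edges, choose any compatible smooth sections. This is possible because $F$ is connected.

Now let $k\ge2$, and trivialize $Y$ over $\tau$. On $\partial\tau$ the section is the graph of a map $f$ into $F$. Sum (ii) over the facets of $\tau$. The terms on their common faces cancel, so

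$$\int_{\partial\tau}e^*d\gamma=0 \tag{2.1}$$

for every admissible $(k-2)$-form $\gamma$ of order $q$ on $\tau\times F$.

Let $\beta|_b\in V$ denote the restriction of an admissible form to $\{b\}\times F$. We also regard elements of $V$ as forms on $\tau\times F$. The homotopy operator $K$ of the Poincaré lemma for $\tau$, centred at $b$, acts on the first factor of $\eta\wedge\alpha$. It preserves admissibility and order, and

$$\beta=\beta|_b+dK\beta+Kd\beta. \tag{2.2}$$

*Choice of the correction.* Suppose that $k-1\le q$, and put

$$\Pi(\alpha)=\int_{\partial\tau}f^*\alpha,\qquad\alpha\in V^{k-1}.$$

This functional vanishes on closed forms. For $k=2$, that follows from $H^1(V)=0$ and (2.1). For $k\ge3$, the hypothesis and (2.2) express a closed $\alpha$ as

$$\alpha=\sum_i a_i\big(\beta_i^{k-1}-dK\beta_i^{k-1}\big)+d\alpha',\qquad \alpha'\in V^{k-2}.$$

Then $\Pi(\alpha)=0$ by (2.1) and by (iii) on the facets.

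We may therefore choose a functional $\xi$ on $V^k$ such that

$$\xi(d\alpha)=\Pi(\alpha)\qquad\text{for all }\alpha\in V^{k-1}. \tag{2.3}$$

If $k\le q$, the forms $\beta_i^k|_b$ are independent modulo $dV^{k-1}$, so we may also require

$$\xi(\beta_i^k|_b)=-\int_{\partial\tau}e^*K\beta_i^k. \tag{2.4}$$

If $k-1>q$, take $\xi=0$.

*The extension.* Write the points of $\tau\setminus\{b\}$ as $b+s(p-b)$, with $0<s\le1$ and $p\in\partial\tau$. Choose a cube $Q$ in the interior of a facet and disjoint from $\Sigma$. Let $e$ be the graph of the following map $u$.

For $p\notin Q$, set $u(s,p)=f(p)$. For $p\in Q$, let $u$ run through a homotopy supplied by the Lemma as $s$ decreases from $1$ to $1/2$, and let it be independent of $s$ thereafter. Put $f_0=u(1/2,\cdot)$.

Outside $[1/2,1]\times Q$, the rank of $Du$ is less than $k$. With the homotopy suitably oriented, we thus have

$$\int_\tau u^*\alpha=\xi(\alpha),\qquad\alpha\in V^k. \tag{2.5}$$

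*Proof of* (i). The image of $u$ is relatively compact. If $p$ lies in the facet $\sigma$, then $|Du|\le C/(s\rho_\sigma(p))$. Since $\Sigma_\tau$ is a cone with vertex $b$, we also have $\rho_\tau\le Cs\rho_\sigma(p)$. Hence $|Du|\le C/\rho_\tau$.

For $s\le1/2$, a minor of $Du$ of size $j\le k-1$ is bounded by $Cs^{-j}$ times the sum of the absolute values of the minors of $Df_0$. The minors of size $k$ vanish. The volume element is comparable to $s^{k-1}ds\,dp$, so all minors are integrable there. For $s\ge 1/2$ integrability follows directly from (i) on the facets and the Lipschitz bound on the homotopy.

*Proof of* (ii). Pull $\beta$ back by $(s,p,y)\mapsto(b+s(p-b),y)$, and write the result as $\beta_s+ds\wedge\gamma_s$. Both $\beta_s$ and $\gamma_s$ are admissible of order $q$. We claim that, for $0<\epsilon\le1/2$,

$$\int_{\epsilon\le s\le1}e^*d\beta=\int_{\partial\tau}e^*\beta-\int_{\partial\tau}(\mathrm{id},f_0)^*\beta_\epsilon. \tag{2.6}$$

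Consider first the uncorrected map $u(s,p)=f(p)$. For it, the left-hand side is

$$\int_\epsilon^1 ds\int_{\partial\tau}(\mathrm{id},f)^*(\partial_s\beta_s-d\gamma_s).$$

The term with $d\gamma_s$ vanishes by (2.1). This gives (2.6) with $f$ in place of $f_0$.

The corrected and uncorrected maps differ only on $[\epsilon,1]\times Q$. Both are Lipschitz there, and they agree on its boundary except on $\{\epsilon\}\times Q$. The ordinary Stokes theorem on this cube now gives (2.6).

As $\epsilon\to0$, the forms $\beta_\epsilon$ converge locally uniformly to $\beta|_b$. The last integral in (2.6) therefore tends to $\int_{\partial\tau}f_0^*(\beta|_b)$.

If $k-1>q$, then $\beta|_b=0$. If $k-1\le q$, apply (2.6) to $\beta=\alpha\in V^{k-1}$. With (2.5) and (2.3), this gives

$$\int_{\partial\tau}f_0^*\alpha=\Pi(\alpha)-\xi(d\alpha)=0 .$$

In both cases the limit is zero, which proves (ii).

*Proof of* (iii). By (2.2), (ii), (2.5) and (2.4),

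$$\int_\tau e^*\beta_i^k=\xi(\beta_i^k|_b)+\int_{\partial\tau}e^*K\beta_i^k=0 .$$

This completes the induction.

Now let $\beta$ be admissible of order $q$. Let $\phi$ be a test form of degree $n-1-\deg\beta$, supported in an oriented chart. Apply (ii) to $\phi\wedge\beta$ and sum over the $n$-simplices. The boundary terms cancel, leaving $\int_Me^*d(\phi\wedge\beta)=0$. This is (1.2).

*d. Smoothing.* So far $e$ is only locally Lipschitz off $\Sigma$. Embed $Y$ as a closed submanifold of a Euclidean space. Mollify $e$ on the members of a locally finite cover of $M\setminus\Sigma$, patch with a partition of unity, and project back to $Y$ by a fibrewise tubular retraction.

The scale of mollification can be chosen separately on each member of the cover. We thereby obtain a smooth section $e'$, as close to $e$ as we please, such that over each compact subset of $M$,

$$|De'|\le C/\rho,\qquad \int\rho^{-n-1}\big(|e'-e|+|De'-De|\big)<\infty. \tag{2.7}$$

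For any smooth form $\beta$, the difference $\psi=e'^*\beta-e^*\beta$ satisfies

$$|\psi|\le C\rho^{-n}\big(|e'-e|+|De'-De|\big).$$

Thus $\psi/\rho$ is locally integrable, and $e'$ satisfies (1.1).

Off $\Sigma$ we have $d\psi=e'^*d\beta-e^*d\beta$, and the right-hand side is locally integrable on $M$. Multiply by cutoffs that vanish for $\rho\le\epsilon$ and equal one for $\rho\ge2\epsilon$. The error is bounded locally by $C\int_{\rho\le2\epsilon}|\psi|/\rho$, which tends to zero. The identity therefore holds across $\Sigma$, and $e'$ is transparent to every form to which $e$ is.

For the relative assertion, refine the triangulation until every simplex that meets $Z$ lies in the domain of the given section. On these simplices and their faces, use that section and put $\Sigma_\tau=\emptyset$. There (ii) is the ordinary Stokes theorem and (iii) is vacuous. The rest of the induction is unchanged, and no smoothing is needed near $Z$. Theorem 1 is proved. ∎

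**3. Geometry on a principal bundle.** Let $G$ be a connected semisimple matrix group, and let $P\to M$ be a principal $G$-bundle. The fibre is $G$, on which changes of trivialization act by left translation.

Let $\mathcal A$ be any finite-dimensional space of smooth functions on $G$ that contains the constants and is stable under left translations. Take

$$V=\mathcal A\otimes{\textstyle\bigwedge}(\mu), \tag{3.1}$$

where $\bigwedge(\mu)$ is the algebra of right-invariant forms, generated by the components of $\mu=d\Lambda\,\Lambda^{-1}$. Left translations are generated by right-invariant vector fields, and $d\mu=\mu\wedge\mu$. Hence $V$ has the stability properties required in §2*a*.

*a. The obstructions.* We use two classical facts about a real semisimple Lie algebra $\mathfrak g$.

First, $H^*(\mathfrak g;W)=H^*(\mathfrak g)\otimes W^{\mathfrak g}$ for every finite-dimensional module $W$, and $H^1(\mathfrak g)=H^2(\mathfrak g)=0$ [**15**].

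Second, let $\omega$ be a connection with curvature $\Omega$, and let $p$ be an invariant polynomial of degree $j\geq1$. The Chern–Simons form $Tp(\omega)$ has degree $2j-1$ and satisfies $dTp(\omega)=p(\Omega)$ [**16**]. The restrictions of these forms to a fibre generate the algebra $H^*(\mathfrak g)$ [**17**, Ch. VI].

**Theorem 2.** *Let $q\geq1$. The bundle $P$ has a singular section transparent to all admissible forms of order $q$ if and only if all of its real Chern–Weil classes of positive degree at most $q+1$ vanish. For $q\le2$, such a section always exists.*

*Proof.* In a local trivialization,

$$\omega=\Lambda^{-1}(\omega_0+\mu)\Lambda,\qquad\Omega=\Lambda^{-1}\Omega_0\Lambda, \tag{3.2}$$

where $\omega_0$ and $\Omega_0$ are forms on the base. By invariance of $p$, the form $Tp(\omega)$ is a polynomial in the components of $\mu$, with forms on the base as coefficients. It is therefore admissible, and so is any product of such forms with each other and with forms on $M$.

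If $e$ is transparent and $2j\le q+1$, then $p(\Omega)=d(e^*Tp(\omega))$ as a distribution. By de Rham's theorem for currents, the class of $p(\Omega)$ vanishes.

Conversely, suppose that $p(\Omega)=d\eta_p$ whenever $2j\le q+1$. The forms $Tp(\omega)-\eta_p$ are then closed and admissible. The complex $V$ is the Chevalley–Eilenberg complex with coefficients in $\mathcal A$, and the invariants in $\mathcal A$ are the constants. Hence $H^*(V)=H^*(\mathfrak g)$. Products of the forms $Tp(\omega)-\eta_p$ thus supply the $\beta_i^k$ of Theorem 1.

Finally, $\mathfrak g$ has no invariant polynomial of degree one, so the condition is empty for $q\le2$. ∎

*b. Flat connections.* The connection that makes a section $e$ parallel has local form $A=-e^*\mu$. Transparency is a local property, so it applies to $\mu$, and we obtain the following.

**Corollary.** *Every principal $G$-bundle has a connection $A$, smooth off a complex of codimension two, such that locally $|A|\le C/\rho$ and $A\wedge A\in L^1$, and such that $dA+A\wedge A=0$ in the sense of distributions on $M$.*

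This applies even to the tangent bundle of $S^2$, with $G=SL(2,\mathbb R)$. That bundle is the motivating example for curvature at singular points in [**8**], where the group is $SO(2)$. It also follows that Milnor's inequality for flat plane bundles over surfaces [**18**] has no analogue at this regularity.

**4. Gravitation.** Let $g$ be a smooth Lorentzian metric on a four-manifold $M$.

*a. Singular tetrads.* If $M$ is oriented and time-oriented, let $P$ be its bundle of oriented, time-oriented orthonormal frames, with group $SO_0(3,1)$. In (3.1), take $\mathcal A$ to be the polynomials of degree at most six in the entries of $\Lambda$. A singular section of $P$ that is transparent to all admissible forms of order two will be called a *transparent tetrad*.

In general one must allow sign changes, since removing a set of codimension two does not make a manifold orientable. Let $P$ then be the full $O(3,1)$-bundle, and put

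$$D=\{\operatorname{diag}(\pm1,\pm1,1,1)\},\qquad Y=P/D .$$

The group $D$ meets each component of $O(3,1)$ once, so the fibre of $Y$ is $SO_0(3,1)$. An element $h$ acts on it by $\Lambda\mapsto h\Lambda d_h^{-1}$, where $d_h\in D$ lies in the component of $h$. This action preserves the same $V$, and we define transparent tetrads using $Y$.

Over any ball in $M$, a singular section of $Y$ is a singular tetrad determined up to a constant element of $D$. All formulas below are covariant under these signs, with the Lagrangians read as densities.

*b. The teleparallel forms.* On $P$ we have the canonical form $\theta^a$, the Levi-Civita connection $\omega^{ab}$, and its curvature $\Omega^{ab}$. They satisfy

$$d\theta^a=-\omega^a{}_b\wedge\theta^b,\qquad d\omega^{ab}=\Omega^{ab}-\omega^a{}_c\wedge\omega^{cb}. \tag{4.1}$$

Let $\mathcal B$ be the algebra generated by these forms and the forms on $M$.

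Locally $\theta=\Lambda^{-1}\theta_0$, and $\Lambda^{-1}$ is linear in $\Lambda$ on the Lorentz group. By (3.2), every element of $\mathcal B$ of form degree at most three is therefore admissible, and its order is at most its degree in $\omega$. For forms of higher degree, (1.2) is vacuous.

Put $s_{ab}=\frac12\varepsilon_{abcd}\,\theta^c\wedge\theta^d$, and define

$$L_{EH}=\Omega^{ab}\wedge s_{ab},\qquad B=\omega^{ab}\wedge s_{ab},\qquad L_\parallel=-\omega^a{}_c\wedge\omega^{cb}\wedge s_{ab},$$

$$H_d=\tfrac12\varepsilon_{abcd}\,\omega^{ab}\wedge\theta^c,\qquad \mathbf G_d=\tfrac12\varepsilon_{abcd}\,\Omega^{ab}\wedge\theta^c,$$

$$E_d=\tfrac12\varepsilon_{abcd}\big(\omega^{ab}\wedge\omega^c{}_e\wedge\theta^e-\omega^a{}_e\wedge\omega^{eb}\wedge\theta^c\big).$$

Equations (4.1) give $ds_{ab}=\omega^c{}_a\wedge s_{cb}+\omega^c{}_b\wedge s_{ac}$. Differentiating $B$ and $H_a$ then yields the known identities [**6, 7**]

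$$L_{EH}-L_\parallel=dB,\qquad dH_a-E_a=\mathbf G_a. \tag{4.2}$$

The same computation gives $L_\parallel=-H_a\wedge d\theta^a$.

After pull-back by a tetrad, (4.1) determines $\omega$ as a linear function of the torsion $\Theta^a=d\theta^a$. Up to normalization, $L_\parallel$, $H_a$ and $E_a$ become the usual teleparallel Lagrangian, excitation and gravitational energy-momentum [**2**].

The form $\mathbf G_a$ represents the Einstein tensor. We let $t_a$ represent a smooth energy-momentum tensor, including any cosmological term, normalized so that Einstein's equations read $\mathbf G_a=t_a$.

For a general singular tetrad, (4.2) fails on $M$. Take the coframe $(dt,\,dr,\,r\,d\varphi,\,dz)$ in Minkowski space. Then $\omega^{12}=-d\varphi$ and $E_a=\mathbf G_a=0$. However, $H_0=\pm\,d\varphi\wedge dz$, so

$$dH_0=\pm2\pi\,\delta(x)\delta(y)\,dx\wedge dy\wedge dz .$$

Equation (0.1) thus reports a string in empty flat space.

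*c. Equivalence with Einstein's theory.* We use the same symbols for forms on $P$ and for their pull-backs. In particular, $\Theta^a$ is the torsion computed pointwise off $\Sigma$.

**Theorem 3.** *Every smooth Lorentzian four-manifold has a transparent tetrad. It can be chosen to agree, on any closed set, with a smooth tetrad given near that set. For every transparent tetrad the following hold.*

(A) *The forms $\Theta^a$, $H_a$, $E_a$, $B$ and $L_\parallel$ are locally integrable. In the sense of distributions on all of $M$, one has (4.2) and*

$$d\theta^a=\Theta^a,\qquad d\Theta^a=0,\qquad dA+A\wedge A=0 .$$

(B) *The equation $dH_a-E_a=t_a$ holds in the sense of distributions on $M$ if and only if $g$ satisfies Einstein's equations. In that case $d(E_a+t_a)=0$ on $M$.*

(C) *If transparent tetrads $e$ and $e'$, for smooth metrics $g$ and $g'$, agree outside a compact set, then*

$$\int_M\big(L_\parallel[e']-L_\parallel[e]\big)=\int_M\big(L_{EH}[g']-L_{EH}[g]\big). \tag{4.3}$$

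*Every compactly supported smooth variation of $g$ is induced by a compactly supported variation of $e$ through transparent tetrads. Hence $e$ is stationary for the teleparallel action if and only if $g$ is stationary for the Einstein–Hilbert action.*

*Finally, suppose that $M$ is oriented and time-oriented. A singular tetrad transparent to the whole algebra $\mathcal B$ exists if and only if $M$ is noncompact or has signature zero.*

*Proof.* We have $H^1(V)=H^2(V)=0$ by §3. Existence, including the relative assertion, is therefore Theorem 1 with $q=2$.

The integrability in (A) follows from (1.1). The forms $\theta^a$, $\mu$, $H_a$ and $B$ are admissible of order one. Applying (1.2) to them gives the stated identities, and $d\Theta^a=0$ follows from $d^2=0$.

By (A), the equation in (B) says that $\mathbf G_a=t_a$ almost everywhere. This is equivalent to the equality of two smooth tensor fields off $\Sigma$, and hence on $M$. The conservation law follows by applying $d$.

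For (C), the form $B[e']-B[e]$ is integrable and compactly supported. By (A), its distributional derivative is the difference of the two integrands in (4.3). Testing against a function equal to one near its support proves (4.3).

Now let $g_t$ be a compactly supported variation of $g$. For small $t$, define an automorphism of $TM$ by

$$S_t=(g^{-1}g_t)^{-1/2},$$

using the power series near the identity. It satisfies $g_t(S_tv,S_tw)=g(v,w)$, and it is the identity wherever $g_t=g$. Thus it induces an isomorphism of orthonormal frame bundles over $M$. Admissibility depends only on the bundle structure, so $S_te$ is a transparent tetrad for $g_t$. Together with (4.3), this proves (C).

For the last assertion, note that the quadratic invariants of $\mathfrak{so}(3,1)$ are spanned by $\Omega^{ab}\wedge\Omega_{ab}$ and $\varepsilon_{abcd}\,\Omega^{ab}\wedge\Omega^{cd}$. The second has zero class, because $P$ reduces to $SO(3)$ and the form vanishes for an $SO(3)$-connection. The first represents a nonzero multiple of the real Pontryagin class. That class vanishes if $M$ is noncompact, and its integral is three times the signature if $M$ is closed.

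Sufficiency now follows from Theorem 2 with $q=3$. Necessity follows as in that theorem, since the Chern–Simons form belongs to $\mathcal B$. ∎

By (4.3), the variational equivalence persists when one adds a matter action that depends on the tetrad only through $g$.

**5. Optimality.** The tetrads of Theorem 3 have torsion in weak $L^2$ and a singular set of dimension at most two. We now show that neither property can be improved, even if transparency and boundedness are abandoned. Write $\mathcal H^m$ for $m$-dimensional Hausdorff measure.

**Theorem 4.** *Let $(M,g)$ be a smooth Lorentzian four-manifold, and let $\Sigma\subset M$ be a closed set with $\mathcal H^3(\Sigma)=0$. Let $e$ be a smooth tetrad on $M\setminus\Sigma$. If the torsion tensor $\Theta^a\otimes e_a$ lies in $L^2_{\rm loc}(M)$, or if $\mathcal H^2(\Sigma)=0$, then $w_2(M)=0$.*

By [**4**], a noncompact, oriented, time-oriented spacetime with such a tetrad is therefore parallelizable.

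*Proof.* Every class in $H_2(M;\mathbb Z_2)$ is represented by a smooth map $\phi:S\to M$ of a closed surface. It suffices to show that each $\phi^*TM$ is trivial.

Embed $M$ in $\mathbb R^N$ and let $r$ be a tubular retraction. For $z$ in a small ball, put $\phi_z(p)=r(\phi(p)+z)$. The maps $\phi_z$ are homotopic to $\phi$, and $(p,z)\mapsto\phi_z(p)$ is a submersion.

Suppose first that $\mathcal H^2(\Sigma)=0$. The inverse image of $\Sigma$ under this submersion has zero $\mathcal H^N$-measure, so $\phi_z$ misses $\Sigma$ for almost every $z$. The tetrad then trivializes $\phi_z^*TM$.

Suppose instead that the torsion is square-integrable. The connection that makes $e$ parallel differs from the Levi-Civita connection by a linear function of the torsion, with smooth coefficients. Hence $d\Lambda\,\Lambda^{-1}\in L^2_{\rm loc}$, where $\Lambda$ is the matrix of $e$ in any smooth local frame.

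Take that frame to be orthonormal for an auxiliary Riemannian metric. Apply the Gram–Schmidt process to write $\Lambda=OT$, with $O$ orthogonal and $T$ upper triangular with positive diagonal. The matrices $O$ define a frame on $M\setminus\Sigma$, and

$$O^{-1}(d\Lambda\,\Lambda^{-1})O=O^{-1}dO+dT\,T^{-1}. \tag{5.1}$$

The last term is upper triangular, while $O^{-1}dO$ is antisymmetric. Comparing the entries below the diagonal gives $|dO|\le C|d\Lambda\,\Lambda^{-1}|$.

Since $\mathcal H^3(\Sigma)=0$, almost every coordinate line misses $\Sigma$. The new frame therefore belongs to $W^{1,2}_{\rm loc}(M)$. By Fubini's theorem, it pulls back to a $W^{1,2}$ orthonormal frame of $\phi_z^*TM$ for almost every $z$.

We finish with the averaging argument of Schoen and Uhlenbeck [**19**]. On a surface, Poincaré's inequality bounds the mean oscillation of this frame on a disc by a constant times the $L^2$ norm of its derivative on that disc. That norm tends to zero uniformly with the radius.

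Consequently, the mollifications of the frame in local trivializations are uniformly close to orthonormal frames, and to one another on overlaps. Patching them with a partition of unity gives a continuous frame of $\phi_z^*TM$. ∎

**6. Discussion.** The two proposals of [**3**] can thus be carried out together. The identities of the theory live on the frame bundle, where topology does not obstruct them. A suitable partial frame field brings them down to spacetime without loss.

The singularity complex need not act as a source of curvature or of energy-momentum. By (4.3), replacing one transparent tetrad by another for the same metric within a compact region leaves the action unchanged, even if the complex moves. The only trace of the topology in the calculus of $\theta$, $\omega$ and $\Omega$ is the signature, which enters through the Chern–Simons form and plays no part in the gravitational field equations.

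The result depends on the particular form of the Lagrangian. When $w_2\ne0$, Theorem 4 shows that $|\Theta|^2$ cannot be locally integrable. The Lagrangian $L_\parallel$ is integrable nonetheless, because its quadratic dependence on the derivatives of the Lorentz matrix occurs only through $2\times2$ minors. We make no corresponding claim for other quadratic Lagrangians or for nonlinear functions of the torsion scalar. Spinor fields, which require a spin structure for independent reasons, are also outside the scope of the theorem.
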